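\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Mob}{\operatorname{M\ddot{o}b}}
\newcommand{\vspan}{\operatorname{span}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Linear-fractional projections in every dimension]{Exceptional sets for linear-fractional families of projections in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

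\begin{abstract}
Iseli and Lukyanenko determined which one-parameter groups of M\"obius or projective transformations can replace the rotations in Marstrand's planar projection theorem. We first solve this problem for the projection $\R^n\to\R^{n-1}$, for every $n\ge2$ and every connected Lie subgroup. The only obstructions are hyperplanes that the group keeps vertical. Away from them, the parameters for which a Borel set $A$ has a null image form a set of codimension at least $\dim A-(n-1)$, and this bound is sharp. We next give the corresponding classification for all real-analytic families with one-dimensional fibres. Third, we show that almost every M\"obius projection of a planar $\alpha$-Frostman measure has a continuous density if $\alpha>5/3$, and that $5/3$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Marstrand \cite{Mar} proved that almost every orthogonal projection of a planar Borel set $A$ has Hausdorff dimension $\min\{\dim A,1\}$, and positive length if $\dim A>1$. Kaufman \cite{Kau} and Falconer \cite{Fal} bounded the dimension of the set of exceptional directions. Peres and Schlag \cite{PS} extended these results to nonlinear families that are transversal. Their condition requires at least as many parameters as the target has dimensions.

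With fewer parameters one enters the theory of restricted families \cite{JJLL,FO}, where curvature takes the place of transversality. For nondegenerate one-parameter families of linear maps $\R^3\to\R^2$, Marstrand's theorem and a Falconer-type exceptional set estimate are due to Gan, Guo, Guth, Harris, Maldague and Wang \cite{GGGHMW}. For linear projections to the osculating spaces of a curve in $\R^n$, Gan, Guo and Wang \cite{GGW} obtained the almost sure dimension, and Jeon and Oh \cite{JO} almost sure positive measure. Nonlinear results are available for real-valued families \cite{Zah}, and under rank conditions on a mixed Hessian \cite{GPPP}.

Iseli and Lukyanenko \cite{IL} studied the families obtained by moving a set with a group and then applying a fixed projection. For the one-parameter groups of planar M\"obius and projective transformations they proved that projection theorems hold, unless the group preserves the vertical foliation or the set lies on an invariant vertical line \cite[Theorems 1.4 and 1.6]{IL}. They asked about higher dimensions and about general group actions, and suggested that invariant fibres should be the obstruction. We answer both questions for the dimension and the measure of the images, with exceptional set estimates, when the fibres are curves and the data are real-analytic.

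\subsection{Projection families with one-dimensional fibres}

\begin{definition}
Let $\Lambda,N,M$ be manifolds of dimensions $k\ge1$, $n\ge2$ and $n-1$. A \emph{projection family} is a smooth map $\Pi:\Lambda\times N\to M$ such that each $\Pi_\lambda=\Pi(\lambda,\cdot)$ is a submersion. It is \emph{induced by a group action} if $\Lambda$ is a Lie group acting on $N$ and $\Pi_\gamma=\pi\circ\gamma$ for a fixed map $\pi$.
\end{definition}

In the linear-fractional families each $\Pi_\gamma$ is undefined at one point, which we omit when forming $\Pi_\gamma A$.

\begin{definition}
The family $\Pi$ \emph{satisfies the dimension estimates} on $N'\subset N$ if for every Borel set $A\subset N'$ and all $0<u\le\min\{\dim A,n-1\}$,
\begin{align}
\dim\{\lambda:\dim\Pi_\lambda A<u\}&\le k-1+\min\{u,\,(1+u-\dim A)_+\},\label{eq:M1}\\
\dim\{\lambda:\Haus^{n-1}(\Pi_\lambda A)=0\}&\le k-1+n-\dim A.\label{eq:M2}
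\end{align}
\end{definition}

These estimates imply Marstrand's theorem for $\Pi$: for almost every $\lambda$ we have $\dim\Pi_\lambda A=\min\{\dim A,n-1\}$, and $\Haus^{n-1}(\Pi_\lambda A)>0$ if $\dim A>n-1$. For $n=2$ and $k=1$ they are the bounds of Kaufman and Falconer that appear in \cite[Theorem 2.2]{IL}.

\subsection{Results}

Let $\pi(x_1,\dots,x_n)=(x_1,\dots,x_{n-1})$. We begin with the M\"obius group $\Mob(n)$ acting on $\Sph^n=\R^n\cup\{\infty\}$. A \emph{vertical hyperplane} is the closure of an affine hyperplane parallel to the $x_n$-axis. Given a group $\Gamma$, call a hyperplane $H$ \emph{$\Gamma$-vertical} if $\gamma H$ is a vertical hyperplane for every $\gamma\in\Gamma$, and let $V_\Gamma$ be the union of all such $H$. Marstrand's theorem fails on each of them, since $\dim\pi(\gamma H)=n-2$.

\begin{theorem}\label{thm:mob}
Let $n\ge2$ and let $\Gamma\subset\Mob(n)$ be a connected Lie subgroup of positive dimension. Then $V_\Gamma$ is empty, a single hyperplane, or all of $\Sph^n$, and the family $\Pi_\gamma=\pi\circ\gamma$ satisfies the dimension estimates on $\Sph^n\setminus V_\Gamma$.
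\end{theorem}

In $\RP^n$ the map $\pi$ extends to the projection $\RP^n\setminus\{o\}\to\RP^{n-1}$ from the infinite point $o$ of the $x_n$-axis. The vertical hyperplanes are now the projective hyperplanes through $o$.

\begin{theorem}\label{thm:proj}
Let $n\ge2$ and let $\Gamma\subset PGL(n+1,\R)$ be a connected Lie subgroup of positive dimension. Then $V_\Gamma$ is empty, a single hyperplane, or all of $\RP^n$, and the family $\Pi_\gamma=\pi\circ\gamma$ satisfies the dimension estimates on $\RP^n\setminus V_\Gamma$.
\end{theorem}

For $n=2$ the nonempty cases of $V_\Gamma$ are the two exceptions in \cite{IL}. In both theorems \eqref{eq:M2} is sharp for every group of affine maps with $V_\Gamma\cap\R^n=\emptyset$, see Example \ref{ex:sharp}. In the projective case the almost sure statements can also be reached from \cite{GGW,JO} by passing to the cone over $A$. We know of no such reduction for M\"obius groups that move $\infty$.

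Both theorems come from a general criterion. For a projection family put
\[
D(x)=\sum_{\lambda\in\Lambda}\ker d\Pi_\lambda(x)\subset T_xN.
\]
A smooth submanifold $Y\subset N$ with $\dim Y<n$ is \emph{vertical} if $D(y)\subset T_yY$ for all $y\in Y$. Then $\Pi_\lambda|_Y$ has constant rank $\dim Y-1$, so Marstrand's theorem fails on $Y$.

\begin{theorem}\label{thm:general}
Let $\Pi:\Lambda\times N\to M$ be a real-analytic projection family, with $\Lambda$ and $N$ connected.
\begin{enumerate}
\item If $D(x)=T_xN$ for some $x$, then $\Pi$ satisfies the dimension estimates on the complement of the union of the vertical submanifolds.
\item Otherwise, every nonempty open subset of $N$ contains a Borel set $A$ such that $\dim\Pi_\lambda A\le\min\{\dim A,n-1\}-\frac12$ for all $\lambda$.
\end{enumerate}
\end{theorem}

Case (2) occurs for group actions that have no vertical submanifold at all (Example \ref{ex:contact}). Part of the proof of Theorem \ref{thm:mob} is to exclude this for M\"obius groups.

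Finally we return to the plane. Transversality yields continuous densities and interior points only above dimension $2$, so that conclusion of \cite[Theorem 1.3]{IL} is empty. For rotations this cannot be helped, because of Besicovitch sets. The full M\"obius group behaves differently. A measure $\mu$ is \emph{$\alpha$-Frostman} if it is nonzero, compactly supported, and $\mu(B(x,r))\le Cr^\alpha$ for all balls.

\begin{theorem}\label{thm:interior}
Let $\mu$ be an $\alpha$-Frostman measure on $\C$ with $\alpha>5/3$. Then $(\Re g)_*\mu$ has a continuous density for almost every $g\in PSL(2,\C)$ with $g^{-1}(\infty)\notin\spt\mu$. In particular, if $A\subset\C$ is a Borel set with $\dim A>5/3$, then $\Re g(A)$ has interior points for almost every $g$.

For every $\alpha<5/3$ there is an $\alpha$-Frostman measure $\mu$ such that $(\Re g)_*\mu$ has no bounded density for almost every $g$ near the identity.
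\end{theorem}

\subsection{Methods}

The main step is an $L^p$ smoothing estimate for averages over curves with variable coefficients, taken against a fractal measure on the parameter (Proposition \ref{prop:main}). We split the frequencies according to the sizes of the derivatives of a symbol, and then iterate the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. This scheme goes back to Pramanik and Seeger, and was developed for constant coefficients in \cite{BGHS,KLO,GGW}. Decoupling over fractal sets of parameters is used in \cite{GGGHMW}. For $n=3$ and Lebesgue measure, Pramanik and Seeger \cite{PrS} proved a more precise variable coefficient estimate under additional fold hypotheses.

Freezing the coefficients forces the iteration to stop early, because of the uncertainty principle. We show that this is harmless if each step of degree $m$ gains the exponent $2m-1$. Decoupling supplies $m(m+1)/2$, which is never smaller.

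The first half of Theorem \ref{thm:interior} follows from the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}, by the argument used for circular maximal functions in \cite{MSS}. The second half is a random superposition of the focusing example for the wave equation.

\subsection{Future directions}

The projection theorems of \cite{IL} include the Besicovitch--Federer theorem, which we do not prove for $n\ge3$. We do not claim that \eqref{eq:M1} is optimal. In the plane it is improved by the Furstenberg set theorem \cite{RW} and its curvilinear version \cite{OPY}. Fibres of higher dimension bring in the Kakeya families $(a,b)\mapsto a+tb$ and are not treated here. We also do not know whether $5/3$ can be lowered in the statement about interior points.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects reductions and the decoupling inequality. Section \ref{sec:one} treats smooth one-parameter families, and Section \ref{sec:analytic} proves Theorem \ref{thm:general}. Theorems \ref{thm:mob} and \ref{thm:interior} are proved in Section \ref{sec:mob}, and Theorem \ref{thm:proj} in Section \ref{sec:proj}.

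\section{Preliminaries}\label{sec:prelim}

In this section and the next, $d=n-1$ and $p=4n$.

\subsection{Localization and slicing}\label{sub:local}

Fix $0<u<\alpha$ with $u\le d$. Let $E_1(A)$ and $E_2(A)$ be the sets of parameters in \eqref{eq:M1} and \eqref{eq:M2}, and put
\[
s_1=\min\{u,(1+u-\alpha)_+\},\qquad s_2=n-\alpha.
\]
By countable stability of Hausdorff dimension, the dimension estimates are equivalent to the assertion that, for all such $u$ and $\alpha$,
\begin{equation}\label{eq:goal}
\dim A>\alpha\quad\Longrightarrow\quad\dim E_i(A)\le k-1+s_i,\qquad i=1,2.
\end{equation}
The sets $E_i(A)$ grow when $A$ shrinks, so we may replace $A$ by any subset of dimension greater than $\alpha$. In particular we may take $A$ compact. Then $E_i(A)$ is Borel, because the Hausdorff contents of $\Pi_\lambda A$ are upper semicontinuous in $\lambda$.

If $\dim A>\alpha$, then $A$ has a \emph{thick point}: a point $x\in A$ with $\dim(A\cap B)>\alpha$ for every neighbourhood $B$ of $x$. So it suffices to prove \eqref{eq:goal} for the restriction of $\Pi$ to some neighbourhood of each $(\lambda_0,x)$.

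We use the following consequence of the slicing theorem \cite[Theorem 10.10]{Mat}.

\begin{lemma}\label{lem:slice}
Let $E\subset\R^k$ be Borel and $s\ge0$. If $\dim(E\cap L)\le s$ for all lines $L$ with direction in a nonempty open set, then $\dim E\le k-1+s$.
\end{lemma}

We also use that a nonzero analytic function on a connected $k$-manifold vanishes on a set of dimension at most $k-1$.

\subsection{Decoupling}

Let $1\le m\le d$, $\mathcal C(\tau)=(\tau,\dots,\tau^m)$, and let $K$ be a power of $2$. For $1\le i\le K$ let $T_i$ be the affine map of $\R^m$ with $T_i\mathcal C(\tau)=\mathcal C((i-1+\tau)/K)$. The decoupling theorem \cite{BDG}, in the form of \cite[Theorem 1.2 and Lemma 3.6]{GLYZ}, says the following. If $B\subset\R^m$ is a fixed ball and $\widehat{f_i}$ is supported in $T_iB$, then
\begin{equation}\label{eq:BDG}
\Big\|\sum_if_i\Big\|_{m(m+1)}\lesssim_{\eps,B}K^\eps\Big(\sum_i\|f_i\|_{m(m+1)}^2\Big)^{1/2}.
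\end{equation}

\begin{lemma}\label{lem:dec}
Let $1/r=1-(2m-1)/p$. There are functions $0\le\theta_i\le1$ on $\R^m$, equal to $1$ on the $K^{-m}$-neighbourhood of $\mathcal C([\frac{i-1}K,\frac iK])$, with the following property. For every linear surjection $L:\R^n\to\R^m$, the Fourier multipliers $P_i$ with symbols $\theta_i\circ L$ satisfy, uniformly in $L$,
\[
\Big\|\sum_iP_if_i\Big\|_p\lesssim_\eps K^\eps\Big(\sum_i\|f_i\|_p^r\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
The linear part of $T_i^{-1}$ has norm $O(K^m)$. So we can take $\theta_i=\theta\circ T_i^{-1}$, where $\theta$ is a fixed bump function equal to $1$ on a large ball. By a linear change of variables, Fubini's theorem and Minkowski's inequality, it suffices to prove the bound on $\R^m$ with $L$ the identity.

The kernels of the $P_i$ have bounded $L^1$ norms. Hence $(f_i)\mapsto\sum P_if_i$ is bounded from $\ell^1L^\infty$ to $L^\infty$. It maps $\ell^2L^q$ to $L^q$ with norm $O(K^\eps)$ for $q=2$ by Plancherel's theorem, and for $q=m(m+1)$ by \eqref{eq:BDG}. Since $2\le4m-2\le m(m+1)$ for all integers $m\ge1$, the same holds for $q=4m-2$. Interpolating this with the $L^\infty$ bound proves the lemma.
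\end{proof}

\section{Nondegenerate one-parameter families}\label{sec:one}

Let $\Pi:I\times U\to\R^d$ be a smooth projection family, with $I$ an interval and $U\subset\R^n$ open. Let $X_t(x)$ be a smooth vector field spanning $\ker d\Pi_t(x)$. We call $\Pi$ \emph{nondegenerate} if
\begin{equation}\label{eq:nondeg}
\det\big(X_t(x),\partial_tX_t(x),\dots,\partial_t^dX_t(x)\big)\ne0\qquad\text{for all }(t,x).
\end{equation}
This depends neither on the choice of $X$ nor on the coordinates in $U$.

\begin{theorem}\label{thm:one}
A nondegenerate family satisfies the dimension estimates on $U$.
\end{theorem}

By \S\ref{sub:local} we may shrink $I$ and $U$. So we assume that $I=[0,1]$, that $U$ is a small ball, and that our hypotheses hold on a neighbourhood of $I\times\overline U$. We may also assume that $X_tz=1$ for a linear function $z$, and that each $\Theta_t=(\Pi_t,z)$ is a diffeomorphism near $\overline U$. In the coordinates $\Theta_t$, the field $X_t$ is constant.

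\subsection{A smoothing estimate for fractal sets of parameters}

\begin{prop}\label{prop:main}
Let $0<s\le1$, and let $\nu$ be a measure on $I$ with $\nu(J)\le|J|^s$ for all intervals $J$. Let $a$ be smooth with compact support in $I\times U\times(\R^d\setminus\{0\})$. For $0<h\le1$ and a Borel family of functions $g_t$ supported in a fixed ball of $\R^d$, put
\[
F_t(x)=\int e^{i\eta\cdot\Pi_t(x)}a(t,x,h\eta)\,\widehat{g_t}(\eta)\,d\eta.
\]
Then for every $\delta>0$,
\[
\Big\|\int F_t\,d\nu(t)\Big\|_p^p\lesssim_\delta h^{s-\delta}\int\|g_t\|_p^p\,d\nu(t).
\]
\end{prop}

\begin{proof}
Fix a small $\eps>0$. Let $K\sim h^{-\eps}$ be a power of $2$, and put $\kappa=K^{-n}$. We may assume that $h$ is small. Implicit constants may depend on $\eps$, but exponents denoted by $C$ depend only on $n$. It suffices to prove the bound with $K^Ch^s$ in place of $h^{s-\delta}$.

\medskip\noindent\emph{Step 1: decomposition of the amplitude.}
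Write $\phi=\eta\cdot\Pi_t(x)$ and
\[
q_j(t,x,\eta)=\nabla_x\phi\cdot\partial_t^jX_t(x),\qquad 0\le j\le d.
\]
These functions do not depend on the coordinates in $U$, and $q_0=0$. By \eqref{eq:nondeg} the linear map $\eta\mapsto q=(q_1,\dots,q_d)$ is invertible, so $|q|\sim1$ on $\spt a$.

Let $\chi$ be a bump function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\Psi_\rho=\prod_{j=1}^d\chi(\rho^jq_j/\sqrt{h\rho})$. On $\spt a$ we have $\Psi_1=0$, and $\Psi_\rho=1$ if $\rho$ is a small multiple of $h$. Hence $1=\sum_\rho(\Psi_\rho-\Psi_{2\rho})$ there, the sum being over dyadic numbers $h\lesssim\rho\le1/2$. For such $\rho$ put
\[
b=\sqrt{h/\rho},\qquad\text{so that}\qquad h^{1/2}\le b\lesssim1.
\]
On the support of $\Psi_\rho-\Psi_{2\rho}$ we have $\max_j|q_j|\rho^j\sim b\rho$.

Next choose a bump function $\psi$ whose integer translates sum to $1$. In each variable $q_j$ insert the partition of unity $\psi(\kappa^{-1}\operatorname{arsinh}(q_j/b)-l)$, $l\in\mathbb Z$. Its $l$-th member is a bump function adapted to an interval of length comparable to $\kappa(|c|+b)$ around $c=b\sinh(\kappa l)$. Only $O(\kappa^{-1}\log(1/h))$ members meet $\spt a$.

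Altogether we have split $a$ into $O(K^C)$ pieces. It suffices to treat one nonzero piece, which we again call $a$. It comes with numbers $\rho$, $b$ and $c_1,\dots,c_d$ such that, with $\ell=\kappa b$,
\begin{equation}\label{eq:piece}
|q_j-c_j|\lesssim\kappa(|c_j|+b)\ \text{ on }\spt a,\qquad|\partial^\beta_{x,\eta}a|\lesssim_\beta\ell^{-|\beta|}.
\end{equation}
Define
\[
w(\sigma)=\max_{1\le j\le d}|c_j|\sigma^j,
\]
and let $m(\sigma)$ be the largest index attaining the maximum. Both $m(\sigma)$ and $w(\sigma)/\sigma$ are nondecreasing. Comparing $c$ with $q$ at a point of $\spt a$ gives
\begin{equation}\label{eq:w}
w(1)\sim1,\qquad w(\rho)\sim b\rho,\qquad w(\sigma)\gtrsim\max\{b\sigma,\sigma^d\}\quad(\rho\le\sigma\le1).
\end{equation}

\medskip\noindent\emph{Step 2: a single parameter.}
We claim that
\begin{equation}\label{eq:single}
\|F_t\|_p\lesssim K^C\|g_t\|_p.
\end{equation}
For fixed $(t,x)$, each factor introduced in Step 1 is a normalized bump function of one linear form in $\eta$. It is therefore the Fourier transform of a measure of total variation $O(1)$. This gives $\|F_t\|_\infty\lesssim\|g_t\|_\infty$.

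Now use the coordinates $(y,z)=\Theta_t(x)$ and fix $z$. Then $g_t\mapsto F_t$ is a pseudodifferential operator in $y$. After a dilation by $h^{1/2}$ its symbol is $a(h^{1/2}y,h^{1/2}\eta)$, whose derivatives of order $j$ are $O(\kappa^{-j})$ because $b\ge h^{1/2}$. The Calder\'on--Vaillancourt theorem \cite{CV} bounds the $L^2$ norm of such an operator by the supremum norms of the derivatives of the symbol up to an order depending on $d$. Hence $\|F_t\|_2\lesssim K^C\|g_t\|_2$, and \eqref{eq:single} follows by interpolation.

\medskip\noindent\emph{Step 3: decoupling at one scale.}
A \emph{scale} is a number $\sigma=K^{-i}\in[\rho,1]$ with $i$ an integer. It is \emph{regular} if
\[
\kappa^{-3}\rho\le\sigma\le\kappa\qquad\text{and}\qquad|c_j|\sigma^j\le\kappa w(\sigma)\quad\text{for all }j\ne m(\sigma).
\]
The ratio of two nonzero terms $|c_j|\sigma^j$ changes monotonically, by a factor of at least $K$, from one scale to the next. So all but $C$ scales are regular.

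For an interval $J$ write $F_J=\int_JF_t\,d\nu(t)$. Let $\sigma$ be regular, let $m=m(\sigma)$ and $w=w(\sigma)$, and let $r$ be as in Lemma \ref{lem:dec}. Divide $J=[t_0,t_0+\sigma)\subset I$ into $K$ equal intervals $J_i$. We claim that
\begin{equation}\label{eq:step}
\|F_J\|_p\lesssim K^\eps\Big(\sum_i\|F_{J_i}\|_p^r\Big)^{1/r}+h\int_J\|g_t\|_p\,d\nu(t).
\end{equation}

We work in the coordinates $\Theta_{t_0}$, where $X_{t_0}$ is constant. Take a partition of unity $\{\zeta_Q\}$ adapted to a grid of cubes $Q$ of side $\ell$. Fix a cube with $\zeta_Qa\ne0$, let $x_Q$ be its centre, and put $v_j=\partial_t^jX_{t_0}(x_Q)$.

Let $t=t_0+\sigma\tau\in J$ and $(t,x,\eta)\in\spt(\zeta_Qa)$. Expanding $\partial_t^jX_{t_0}(x)$ around the parameter $t$ gives
\[
\sigma^j\,\nabla_x\phi\cdot\partial_t^jX_{t_0}(x)=\sum_{l=j}^d\sigma^lq_l\frac{(-\tau)^{l-j}}{(l-j)!}+O(\sigma^{d+1}).
\]
By \eqref{eq:piece}, \eqref{eq:w} and regularity, we have $\sigma^mq_m=c_m\sigma^m+O(\kappa w)$, while $\sigma^{d+1}$ and all other terms $\sigma^lq_l$ are $O(\kappa w)$. Replacing $\partial_t^jX_{t_0}(x)$ by $v_j$ causes no error if $j=0$. If $j\ge1$, it causes an error $O(\sigma\ell)=O(\kappa w)$. Thus
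\begin{equation}\label{eq:curve}
\sigma^j\,\nabla_x\phi\cdot v_j=c_m\sigma^m\frac{(-\tau)^{m-j}}{(m-j)!}+O(\kappa w),\qquad0\le j<m.
\end{equation}
Define $L:\R^n\to\R^m$ by $(L\xi)_l=(-1)^l\,l!\,(\xi\cdot v_{m-l})/(c_m\sigma^l)$. This map is surjective by \eqref{eq:nondeg}, and \eqref{eq:curve} says that $L\nabla_x\phi=\mathcal C(\tau)+O(\kappa)$.

We next show that, for every $N$,
\begin{equation}\label{eq:tail}
|\widehat{\zeta_QF_t}(\xi/h)|\lesssim_Nh^N(1+|\xi|)^{-N}\|g_t\|_p\qquad\text{if }|L\xi-\mathcal C(\tau)|\ge K^{-m}.
\end{equation}
Since $\|\widehat{g_t}\|_\infty\lesssim\|g_t\|_p$, it suffices to bound $\int e^{i(\phi-\xi\cdot x)/h}\zeta_Qa\,dx$ for each $\eta$. As $K^{-m}\ge K\kappa$, there is $j<m$ such that $f=(\nabla_x\phi-\xi)\cdot v_j$ satisfies $|f|\ge\kappa w\sigma^{-j}$ on the whole support of the integrand. There are two cases.
\begin{itemize}
\item If $j\ge1$, then $|f|\gtrsim\ell$, and the $x$-derivatives of $f$ are $O(1)$.
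\item If $j=0$, then $|f|\gtrsim\ell\sigma$. The $x$-derivatives of $f$ are $O(\sigma)$, because $\nabla_x\phi\cdot v_0$ vanishes identically when $t=t_0$.
\end{itemize}
In both cases $|f|\gtrsim\ell\sigma$ and $|\partial_x^\beta f|\lesssim_\beta|f|\ell^{-|\beta|}$. Each integration by parts in the direction $v_j$ therefore gains a factor
\[
\frac h{\ell^2\sigma}=\frac\rho{\kappa^2\sigma}\le\kappa.
\]
When $|\xi|$ exceeds a large constant we integrate by parts in the direction of $\xi$ instead, and gain $h/(\ell|\xi|)\le\kappa/|\xi|$ each time. This proves \eqref{eq:tail}.

Let $P_i$ be given by Lemma \ref{lem:dec} for the map $hL$. By \eqref{eq:tail} and the Hausdorff--Young inequality, $\|(1-P_i)(\zeta_QF_t)\|_p\lesssim_Nh^N\|g_t\|_p$ for $t\in J_i$ and every $N$. The lemma now gives
\[
\|\zeta_QF_J\|_p\lesssim_NK^\eps\Big(\sum_i\|\zeta_QF_{J_i}\|_p^r\Big)^{1/r}+h^N\int_J\|g_t\|_p\,d\nu(t).
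\]
Take the $\ell^p$ norm over the $O(h^{-n})$ cubes. Since $r\le p$, Minkowski's inequality yields \eqref{eq:step}.

At a scale that is not regular, \eqref{eq:step} holds with $K$ in place of $K^\eps$, by the triangle inequality.

\medskip\noindent\emph{Step 4: iteration.}
Put $G(J)=\int_J\|g_t\|_p^p\,d\nu$. For a scale $\sigma$ and $m=m(\sigma)$, let $S(\sigma)$ be the least constant such that
\begin{equation}\label{eq:S}
\|F_J\|_p^p\le S(\sigma)\,\nu(J)^{p-2m}\sigma^{2ms}\,G(J)
\end{equation}
for all intervals $J\subset I$ of length $\sigma$. Since $\nu(J)\le\sigma^s$, the factor $\nu(J)^{p-2m}\sigma^{2ms}$ is nondecreasing in $m$, and it is at least $\sigma^s\nu(J)^{p-1}$. So \eqref{eq:single} and H\"older's inequality give
\begin{equation}\label{eq:base}
S(\sigma)\lesssim K^C\sigma^{-s}.
\end{equation}

Let $\sigma$ be regular. As $m(\sigma/K)\le m$, we may use \eqref{eq:S} for the intervals $J_i$ with the exponent $m$. Because $1/r=(1-2m/p)+1/p$, H\"older's inequality gives
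\[
\Big(\sum_i\|F_{J_i}\|_p^r\Big)^{p/r}\le S(\sigma/K)\,(\sigma/K)^{2ms}\,\nu(J)^{p-2m}\,G(J).
\]
Hence \eqref{eq:step} implies $S(\sigma)\lesssim K^{p\eps}K^{-2ms}S(\sigma/K)+h^p\sigma^{-s}$. Now $K^{-m}w(\sigma)\le w(\sigma/K)$ and $\sigma\gtrsim h$. So $\widetilde S(\sigma)=w(\sigma)^{2s}S(\sigma)$ satisfies
\[
\widetilde S(\sigma)\lesssim K^{p\eps}\,\widetilde S(\sigma/K)+h.
\]
At the other scales, except the smallest, the same holds with $K^p$ in place of $K^{p\eps}$. The smallest scale $\sigma_0$ lies in $[\rho,K\rho)$, so \eqref{eq:w} and \eqref{eq:base} give
\[
\widetilde S(\sigma_0)\lesssim K^C(b\rho)^{2s}\rho^{-s}=K^Ch^s.
\]
There are at most $2/\eps$ scales, and at most $C$ of them are not regular. Therefore $S(1)\sim\widetilde S(1)\lesssim K^Ch^s$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

Let $A\subset U$ be compact with $\dim A>\alpha$. Let $\mu$ be an $\alpha$-Frostman measure on $A$, and put $\mu_t=(\Pi_t)_*\mu$. By Frostman's lemma, \eqref{eq:goal} follows if we show that $\nu(E_i(A))=0$ for every $\nu$ as in Proposition \ref{prop:main} with $s>s_i$.

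Let $\Delta_h$ be a Littlewood--Paley projection to the frequencies $|\eta|\sim1/h$ in $\R^d$, with real even kernel. Let $B$ be a ball containing the unit neighbourhood of all the sets $\Pi_tA$. For $g_t$ supported in $B$ put
\[
F(x)=\zeta(x)\int(\Delta_hg_t)(\Pi_tx)\,d\nu(t),
\]
where $\zeta\in C_c^\infty(U)$ equals $1$ on $A$. Proposition \ref{prop:main} applies to $F$ and to the terms of $h\nabla F$. Since $p>n$, Sobolev's inequality on cubes of side $h$ gives
\[
\int|F|^p\,d\mu\lesssim h^{\alpha-n}\big(\|F\|_p^p+\|h\nabla F\|_p^p\big)\lesssim h^{\alpha-n+s-\delta}\int\|g_t\|_p^p\,d\nu.
\]
We have $\int F\,d\mu=\iint g_t\,\Delta_h\mu_t\,dy\,d\nu$, and $\Delta_h\mu_t$ decays rapidly outside $B$. By duality,
\[
\Big(\int\|\Delta_h\mu_t\|_{p'}^{p'}\,d\nu(t)\Big)^{1/p'}\lesssim h^{(\alpha-n+s-\delta)/p}.
\]
Consequently, for each $\beta>n-\alpha-s$ and $\nu$-almost every $t$,
\begin{equation}\label{eq:besov}
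\|\Delta_h\mu_t\|_{p'}\lesssim_th^{-\beta/p}\qquad\text{for all dyadic }h\le1.
\end{equation}

If $s>n-\alpha$, we can take $\beta<0$. Then $\mu_t\in L^{p'}$, so $\Pi_tA$ has positive measure. This proves \eqref{eq:M2}.

Otherwise $\beta>0$. Let $\varphi\ge0$ be a bump function equal to $1$ on $B(0,2)$, and put $\varphi_h=h^{-d}\varphi(\cdot/h)$. Summing \eqref{eq:besov} over the frequencies gives $\|\mu_t*\varphi_h\|_{p'}\lesssim_th^{-\beta/p}$. Hence
\[
\int\mu_t(B(y,h))^{p'-1}\,d\mu_t(y)\lesssim h^{d(p'-1)}\|\mu_t*\varphi_h\|_{p'}^{p'}\lesssim_th^{(d-\beta)(p'-1)}.
\]
By the Borel--Cantelli lemma, the lower local dimension of $\mu_t$ is at least $d-\beta$ almost everywhere. In both cases, then, $\dim\Pi_tA\ge\min\{d,\alpha+s-1\}$ for $\nu$-almost every $t$. So $\nu(E_1(A))=0$ if $s>1+u-\alpha$.

The case $s>u$ is Kaufman's argument \cite{Kau}. Differentiating $d\Pi_t\,X_t=0$ gives $d(\partial_t\Pi_t)X_t=-d\Pi_t\,\partial_tX_t\ne0$, so $(\Pi_t,\partial_t\Pi_t)$ is an immersion. If $U$ is small and $x\ne x'$, the function $\Phi(t)=(\Pi_tx-\Pi_tx')/|x-x'|$ therefore satisfies $|\Phi|+|\Phi'|\gtrsim1$ and $|\Phi''|\lesssim1$. Thus $\{|\Phi|\le h\}$ is covered by $O(1)$ intervals of length $O(h)$, and $\int|\Phi|^{-u}d\nu\lesssim1$. As $\mu$ has finite $u$-energy, so does $\mu_t$ for $\nu$-almost every $t$. This completes the proof of \eqref{eq:M1}. \qed

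\section{Analytic families and group actions}\label{sec:analytic}

Let $\Pi$ be as in Theorem \ref{thm:general}. On a small product $\Lambda_0\times N_0$ of coordinate balls, the maximal minors of $d\Pi_\lambda$ define a vector field $X_\lambda(x)$ that spans the kernel and is analytic in $(\lambda,x)$. If a covector at $x$ annihilates the kernels for an open set of $\lambda$, then it does so for all $\lambda$. Hence $D(x)$ is spanned by the $X_\lambda(x)$ with $\lambda\in\Lambda_0$.

\begin{lemma}\label{lem:span}
The family $\Pi$ satisfies the dimension estimates on $\{x:D(x)=T_xN\}$.
\end{lemma}

\begin{proof}
Let $A$ be a compact subset with $\dim A>\alpha$, and let $x\in N_0$ be a thick point. Identify $\Lambda_0$ analytically with $\R^k$. Choose $n$ parameters at which the vectors $X_\lambda(x)$ are independent, and a polynomial curve $c$ through them. The components of $X_{c(t)}(x)$ are linearly independent analytic functions. So their Wronskian is nonzero at some $t$, say $t=0$. In particular $c'(0)\ne0$.

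The Wronskian at $t=0$ along the translated curve $\lambda+c(t)-c(0)$ is a nonzero analytic function of $\lambda$. Its zero set has dimension at most $k-1$ and can be ignored.

Near any other parameter $\lambda_0$, choose coordinates in which the translated curve through $\lambda_0$ is the first axis. Condition \eqref{eq:nondeg} is open. So there is a neighbourhood of $(\lambda_0,x)$ in which $\Pi$ is nondegenerate along every line with direction close to that axis. By Theorem \ref{thm:one}, near $\lambda_0$ each such line meets $E_i(A)$ in a set of dimension at most $s_i$. Lemma \ref{lem:slice} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Let $Z=\{x:D(x)\ne T_xN\}$. By hypothesis and analyticity, $Z$ is closed and has empty interior. So on $N_0$ some determinant $f$ of $n$ fields $X_\lambda$ is not identically zero. It vanishes on $Z\cap N_0$.

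Suppose that $x\in Z\cap N_0$ lies on no vertical submanifold. By Nagano's theorem \cite{Nag}, a Lie algebra of analytic vector fields has an integral manifold through every point. For the Lie algebra generated by the $X_\lambda$, the one through $x$ is not vertical, so it is open. Thus iterated brackets of the $X_\lambda$ contain a frame at $x$. Since $f$ does not vanish to infinite order, we have $X_{\lambda_1}\cdots X_{\lambda_j}f(x)\ne0$ for some parameters in a fixed countable dense subset of $\Lambda_0$. Take $j\ge1$ minimal, and put $f_1=X_{\lambda_2}\cdots X_{\lambda_j}f$. Then $x$ lies on the hypersurface
\[
Y=\{f_1=0,\ X_{\lambda_1}f_1\ne0\},
\]
which is transverse to $X_{\lambda_1}$. Only countably many hypersurfaces arise in this way.

Now let $A$ be a Borel set with $\dim A>\alpha$ that meets no vertical submanifold. If $\dim(A\setminus Z)>\alpha$, then Lemma \ref{lem:span} gives \eqref{eq:goal}. Otherwise $\dim(A\cap Y)>\alpha$ for one of our hypersurfaces. Then $\alpha<n-1$, and \eqref{eq:goal} is trivial for $i=2$. Let $x$ be a thick point of $A\cap Y$. The parameters with $\ker d\Pi_\lambda(x)\subset T_xY$ form a proper analytic subset of $\Lambda$. For all other $\lambda$ the map $\Pi_\lambda|_Y$ is bi-Lipschitz near $x$, so $\dim\Pi_\lambda A>\alpha$. Hence $\dim E_1(A)\le k-1$.
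\end{proof}

The next construction is modelled on the horizontal fractals of the Heisenberg group, see \cite{BT}.

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Let $r\le n-1$ be the maximum of $\dim D$ on the given open set. Near a point where it is attained, $D$ is a smooth distribution. Choose coordinates $\R^r\times\R^{n-r}$ centred there in which $D(x)$ is the graph of a linear map $L(x)$ of bounded norm.

Let $\rho_1$ be a small dyadic number and $\rho_{j+1}=\rho_j^2$. Define maps $f_j:[0,\rho_1)^r\to\R^{n-r}$ by $f_0=0$ and
\[
f_j(y)=f_{j-1}(c)+L(x_c)(y-c),\qquad x_c=(c,f_{j-1}(c)),
\]
on each dyadic cube of side $\rho_j$ with centre $c$. Then $|f_j-f_{j-1}|\lesssim\rho_j$. So $f_j$ converges to a Borel map $f$, and $|f-f_j|\lesssim\rho_j^2$. The graph $A$ of $f$ has dimension at least $r$.

Over a cube of side $\rho_j$, the set $A$ lies within $O(\rho_j^2)$ of a disc of radius $O(\rho_j)$ in $x_c+D(x_c)$. The differential $d\Pi_\lambda(x_c)$ has rank $r-1$ on $D(x_c)$. By Taylor's formula, the image of this part of $A$ is covered by $O_\lambda(\rho_j^{1-r})$ balls of radius $\rho_j^2$. There are at most $\rho_j^{-r}$ cubes, so $\dim\Pi_\lambda A\le r-\frac12$.
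\end{proof}

\begin{example}\label{ex:contact}
Let $\R$ act on $\C\times\Sph^1$ by the geodesic flow, and let $\pi$ be the projection to $\C$. Then $\Pi_t(z,\theta)=z+te^{i\theta}$, and $D$ is spanned by $(0,1)$ and $(ie^{i\theta},0)$. This is a contact distribution, so there are no vertical submanifolds and no invariant fibres. Nevertheless Marstrand's theorem fails in every open set.
\end{example}

\section{M\"obius transformations}\label{sec:mob}

\subsection{Subgroups in every dimension}

Equip $\R^{n+2}$ with the Lorentz form $\langle y,y\rangle=y_1^2+\dots+y_n^2-y_0y_{n+1}$, and let $\mathcal L$ be the cone of nonzero null vectors. The map $x\mapsto[1:x:|x|^2]$ identifies $\Sph^n$ with the projectivization of $\mathcal L$, and $\infty$ with $[e_{n+1}]$. The tangent space at $[y]$ is $y^\perp/\R y$, and $\Gamma$ acts by Lorentz transformations. In this model $\pi$ is induced by a linear map with kernel $P=\vspan(e_n,e_{n+1})$. Put
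\[
a_\gamma=\gamma^{-1}e_{n+1},\qquad b_\gamma=\gamma^{-1}e_n,\qquad P_\gamma=\gamma^{-1}P,\qquad W=\sum_{\gamma\in\Gamma}P_\gamma.
\]
By analyticity, such spans do not change when $\gamma$ is restricted to a nonempty open set. Where $\Pi_\gamma$ is defined, the kernel of its differential at $[y]$ is the image of the line $P_\gamma\cap y^\perp$. This line is spanned by
\[
\omega_\gamma y=\langle y,a_\gamma\rangle b_\gamma-\langle y,b_\gamma\rangle a_\gamma.
\]

The following lemma is a version of the classical fact that a general hyperplane section of an irreducible nondegenerate surface spans the hyperplane.

\begin{lemma}\label{lem:section}
For $\xi\in W^*$ let $E(\xi)$ be the span of the vectors $\xi(a_\gamma)b_\gamma-\xi(b_\gamma)a_\gamma$, $\gamma\in\Gamma$. Then $E(\xi)=\ker\xi$ for all $\xi$ outside a proper algebraic subset of $W^*$.
\end{lemma}

\begin{proof}
We have $E(\xi)\subset\ker\xi$, and failure of equality is expressed by the vanishing of minors. Suppose that equality fails for all $\xi$. On an open set where $\dim E(\xi)$ is maximal, choose a smooth map $\xi\mapsto\beta(\xi)\in W^*\setminus\R\xi$ such that $\beta(\xi)$ annihilates $E(\xi)$. Whenever $\xi|_{P_\gamma}\ne0$, it follows that
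\[
\beta(\xi)=c(\gamma,\xi)\,\xi\quad\text{on }P_\gamma,
\]
with $c$ smooth. Differentiate in a direction $\dot\xi$, and evaluate at a nonzero vector $v\in P_\gamma\cap\ker\xi$. This gives $(d\beta\,\dot\xi)(v)=c(\gamma,\xi)\,\dot\xi(v)$. So $c(\gamma,\xi)$ is an eigenvalue of the transpose of $d\beta(\xi)$, and it is locally constant in $\gamma$. Then some $\beta(\xi)-c\xi$ vanishes on $P_\gamma$ for an open set of $\gamma$, and hence on $W$. This contradicts $\beta(\xi)\notin\R\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mob}]
The linear hyperplanes containing $P$ correspond to the vertical hyperplanes, except for $\{y_0=0\}$, which meets $\Sph^n$ only at $\infty$. So the $\Gamma$-vertical hyperplanes correspond to the other linear hyperplanes that contain $W$. If $\dim W\le n$, they cover $\Sph^n$. If $\dim W\ge n+1$, there is at most one. Assume the latter from now on.

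\medskip\noindent\emph{The fibres span at some point.}
Write $\xi_y=\langle y,\cdot\rangle|_W$. Then $D([y])$ is the image of $E(\xi_y)$ in $y^\perp/\R y$.

Suppose first that $\dim W=n+1$. If $y\in\mathcal L\setminus W$, then $W^\perp\not\subset y^\perp=T_y\mathcal L$, so $y\mapsto\xi_y$ is a local diffeomorphism from $\mathcal L\setminus W$ to $W^*$. By Lemma \ref{lem:section} there is such a $y$ with $E(\xi_y)=W\cap y^\perp$. This space has dimension $n$ and does not contain $y$, so $D([y])$ is the whole tangent space.

Suppose next that $W=\R^{n+2}$, and identify $W^*$ with $W$. Let $Z$ be the set of $\xi\ne0$ with $E(\xi)\ne\ker\xi$. It suffices to show that $\mathcal L\not\subset Z$. A point $\xi$ lies in $Z$ exactly when there is $\beta\notin\R\xi$ such that $\xi\wedge\beta$ vanishes on every $P_\gamma$. In that case all nonzero points of $\vspan(\xi,\beta)$ lie in $Z$. A plane contains at most two null lines. So if $\mathcal L\subset Z$, then $\mathcal L\subset\overline S\setminus S$ for the semialgebraic set $S=Z\setminus\mathcal L$. For nonempty semialgebraic sets one has $\dim(\overline S\setminus S)<\dim S$ \cite[\S2.8]{BCR}. Hence $\dim S=n+2$, contrary to Lemma \ref{lem:section}.

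The vector fields $\omega_\gamma$ are analytic on $\Sph^n$. So in both cases $D$ is the whole tangent space on a dense set.

\medskip\noindent\emph{Vertical submanifolds lie in $V_\Gamma$.}
Restrict $\Pi$ to a connected product neighbourhood in its domain, and let $[y]\in\R^n$ be a point of a vertical submanifold. Let $T$ be the tangent space at $y$ to the cone over this submanifold. Then $y\in T$ and $\dim T\le n$. The fields $\omega_\gamma$ and their brackets are tangent to the cone.

Fix $\gamma$ in the neighbourhood. Rescale $a_\gamma$ and add a multiple of it to $b_\gamma$, to obtain a basis $a,b$ of $P_\gamma$ with $\langle y,a\rangle=1$, $\langle y,b\rangle=0$ and $\langle b,b\rangle=1$. This replaces $\omega_\gamma$ by a multiple $\omega$. Define $a',b',\omega'$ in the same way for a nearby $\gamma'$. Then $b=\omega y$ and $b'=\omega'y$ lie in $T$, and so does
\[
\omega\omega'y-\omega'\omega y=\langle b',a\rangle b-\langle b,a'\rangle b'+\langle b,b'\rangle(a'-a).
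\]
Since $\langle b,b'\rangle$ is close to $1$, we get $a'-a\in T$. Thus $W\subset T+\R a$. This is a proper subspace containing both $W$ and $y$, so $[y]\in V_\Gamma$.

\medskip
Finally let $A\subset\Sph^n\setminus V_\Gamma$ be Borel with $\dim A>\alpha$, and let $\gamma_0\in\Gamma$. Choose a thick point $x$ of $A\setminus\{\infty,\gamma_0^{-1}\infty\}$. Theorem \ref{thm:general}(1) applies on a product neighbourhood of $(\gamma_0,x)$, and gives \eqref{eq:goal} near $\gamma_0$.
\end{proof}

\begin{example}
If $\Gamma=\{\exp(tB)\}$, then $W=P+BP+\dots+B^{n+1}P$. So $V_\Gamma$ is found by a rank computation. In particular, the dimension estimates hold on all of $\Sph^n$ whenever the orbit $\Gamma(\infty)$ lies in no hyperplane.
\end{example}

\subsection{The full group in the plane}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Almost every M\"obius map has the form $g(z)=a+b/(z-z_0)$. Put $e=b/|b|$. For real $r\ne0$, the level set $\{\Re g=\Re a+|b|/2r\}$ is the circle $C_r$ with centre $z_0+re$ and radius $|r|$, with $z_0$ removed. For a test function $f$, the coarea formula shows that the density of $(\Re g)_*f$ at this level is
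\begin{equation}\label{eq:density}
|b|^{-1}\int_{C_r}f(z)\,|z-z_0|^2\,d\Haus^1(z).
\end{equation}

Fix $e$ and a compact interval $J\subset\R\setminus\{0\}$, and write $Tf(z_0,r)=\int_{C_r}f\,d\Haus^1$. If $\widehat f$ is supported in $|\xi|\sim R\ge1$, the local smoothing theorem \cite{GWZ} states that $\|e^{ir\sqrt{-\Delta}}f\|_{L^4(\R^2\times J)}\lesssim_\eps R^\eps\|f\|_4$. A circular mean is a sum of two half-wave operators with symbols of order $-1/2$, and the map $(z_0,r)\mapsto(z_0+re,r)$ preserves measure. Hence the $L^4(\R^2\times J)$ norms of $Tf$ and $R^{-1}\partial_rTf$ are $O(R^{-1/2+\eps}\|f\|_4)$. Sobolev's inequality in $r$ costs a factor $R^{1/4}$. Summing over dyadic $R$, we get
\begin{equation}\label{eq:max}
\Big\|\sup_{r\in J}|Tf(\cdot,r)|\Big\|_4\lesssim_\beta\|f\|_{W^{-\beta,4}}\qquad\text{for every }\beta<1/4.
\end{equation}

The Littlewood--Paley pieces of $\mu$ are $O(1)$ in $L^1$ and $O(R^{2-\alpha})$ in $L^\infty$. So $\mu\in W^{-\beta,4}$ for $\beta>\frac34(2-\alpha)$, and we can take $\beta<1/4$ because $\alpha>5/3$. Choose mollifications $f_j\to\mu$ with $\|f_{j+1}-f_j\|_{W^{-\beta,4}}\le2^{-j}$. Apply \eqref{eq:max} to $f_{j+1}-f_j$ multiplied by $1$, $z$, $\bar z$ and $|z|^2$. For almost every $g$, the densities \eqref{eq:density} of $(\Re g)_*f_j$ then converge locally uniformly away from the level $\Re a=\Re g(\infty)$. If $z_0\notin\spt\mu$, these measures converge weakly to $(\Re g)_*\mu$. So the latter has a continuous density away from that level.

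Now repeat the argument after a fixed M\"obius map that sends a finite point $z_1\notin\spt\mu$ to $\infty$. This gives continuity away from $\Re g(z_1)$, and the two levels differ for almost every $g$. For a Borel set $A$ with $\dim A>5/3$, apply the result to a Frostman measure on a compact subset of zero area.

\medskip
For the converse we may assume $1<\alpha<5/3$. For large $j$ put
\[
\delta=2^{-j},\qquad N=\lceil\delta^{1-\alpha}\rceil,\qquad\Delta=jN^{-1/2}.
\]
Let $\sigma$ be normalized area on the rectangle $Q=[0,\delta]\times[-1,1]$. Choose $h_1,\dots,h_N$ independently, according to Haar measure on a small neighbourhood of the identity. Put
\[
\mu_j=\frac1N\sum_{i=1}^N(h_i)_*\sigma,\qquad\mu=\sum_jj^{-3}\mu_j.
\]

A square of side $r\in[\delta,1]$ meets $h_iQ$ with probability $O(r)$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely every dyadic square of such a side meets $O(Nr+j)$ of these sets, for all $j$. Each of them contributes mass $O(r/N)$. So $\mu_j(B(z,r))\lesssim r^2+jr/N\lesssim jr^\alpha$ for $\delta\le r\le1$. The density of $\mu_j$ is $O(j\delta^{\alpha-2})$, which gives the same bound for $r<\delta$. Hence $\mu$ is almost surely $\alpha$-Frostman.

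For a M\"obius map $f$ near the identity, let $\varkappa(f)$ be the signed curvature of $f(i\R)$, and let $\vartheta(f)=\arg f'(0)$. The map $(\varkappa,\vartheta)$ is a submersion at the identity. So for fixed $g$ close to the identity, $f=gh_i$ satisfies
\[
\Delta/2\le\varkappa(f)\le\Delta,\qquad|\vartheta(f)|\le\Delta/10
\]
with probability $\gtrsim\Delta^2=j^2/N$. Almost surely this happens for some $i$ whenever $j$ is large. The circle $f(i\R)$ then has a vertical tangent within distance $1/5$ of $f(0)$. Around that point, a part of $fQ$ of length comparable to $(\delta/\Delta)^{1/2}$ projects into an interval of length $O(\delta)$. The ratio of the $(\Re g)_*\mu$-mass of this interval to its length is at least a constant times
\[
j^{-3}N^{-1}(\delta\Delta)^{-1/2}\sim j^{-7/2}\,2^{j(5-3\alpha)/4},
\]
which tends to infinity. By Fubini's theorem, almost every realization of $\mu$ has the required property.
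\end{proof}

\section{Real projective transformations}\label{sec:proj}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $W$ be the projective span of the orbit $\Gamma o$. A hyperplane is $\Gamma$-vertical exactly when it contains $W$. So $V_\Gamma$ is empty, $W$ or $\RP^n$, according as $W$ has codimension $0$, $1$ or at least $2$.

The fibres of $\Pi_\gamma$ are the lines through $\gamma^{-1}o$. On any product neighbourhood in the domain of $\Pi$, the space $D(x)$ is therefore the tangent space to the projective span of $x$ and $W$. If $x\notin V_\Gamma$, this span is $\RP^n$. Let $A\subset\RP^n\setminus V_\Gamma$ be Borel with $\dim A>\alpha$, let $\gamma_0\in\Gamma$, and choose a thick point $x$ of $A\setminus\{\gamma_0^{-1}o\}$. Lemma \ref{lem:span}, applied near $(\gamma_0,x)$, gives \eqref{eq:goal}.
\end{proof}

\begin{example}\label{ex:sharp}
Suppose, in Theorem \ref{thm:mob} or Theorem \ref{thm:proj}, that $\Gamma$ consists of affine maps and $V_\Gamma\cap\R^n=\emptyset$. The fibres of $\Pi_\gamma$ are parallel to a vector $v_\gamma$, and these vectors span $\R^n$. So the direction $\theta(\gamma)\in\RP^1$ given by the first two coordinates of $v_\gamma$ is not constant. It is a submersion from some open subset of $\Gamma$ onto an arc.

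Let $1<\beta<2$ and $\eps>0$. By the sharpness of Falconer's planar estimate \cite{Fal}, there is a Borel set $A_0\subset\R^2$ of dimension $\beta$ whose projections are null along a set of directions of dimension greater than $2-\beta-\eps$. After a rotation, we may take these directions in our arc. Put $A=A_0\times\R^{n-2}$. Then $\Pi_\gamma A$ is null whenever $\theta(\gamma)$ is one of these directions. Such $\gamma$ form a set of dimension at least
\[
k-1+2-\beta-\eps=k-1+n-\dim A-\eps.
\]
So \eqref{eq:M2} cannot be improved for any value of $\dim A$ in $(n-1,n)$.
\end{example}

\end{document}
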